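\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}

\title{Relativistic corrections of arbitrary order to the $d$-dimensional Salpeter oscillator: large-order formula, truncation error and the optimal sector of analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the isotropic harmonic oscillator with relativistic kinetic energy in $d$ dimensions, whose levels are known to second order in $g=\hbar\omega/mc^2$. We give a recurrence for the corrections of all orders, with explicit formulas at third and fourth order, and determine how the full series is related to the exact energy. For every level in every dimension we prove a large-order formula, including its constant. The series diverges factorially, on the scale $A=8(\sqrt2-1)/3$. We also find the exact asymptotic form of the truncation error. For complex $g$ we prove that levels of equal angular momentum never cross in the infinite sector $|\arg g|<3\pi/4$. Consequently the Borel sum of the corrections is the exact energy at every positive coupling, however relativistic the motion. No larger angle works for all angular momenta, so the levels are in general not Stieltjes functions of $g$.
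\end{abstract}

\section{Introduction}

The harmonic oscillator is the standard model of a particle bound near equilibrium, and it is a natural place to study the effect of relativistic kinematics on a bound state. In the spinless Salpeter equation its Hamiltonian is
\begin{equation}\label{H}
H=\sqrt{m^2c^4+p^2c^2}-mc^2+\tfrac12m\omega^2r^2 .
\end{equation}
In units of $\hbar\omega$ the levels depend on one parameter, $g=\hbar\omega/mc^2$. Expansion of the square root assigns to the level with radial quantum number $n$ and angular momentum $l$ a formal series
\begin{equation}\label{series}
E(g)\sim\sum_{k\ge0}\ve_kg^k,\qquad \ve_0=\nu\equiv2n+l+\frac d2 .
\end{equation}

Low-order corrections in one and three dimensions are due to Znojil \cite{Znojil} and Poszwa \cite{Poszwa}. Edery and Laporte \cite{EL}, whose work is our starting point, found $\ve_1$ and $\ve_2$ for all $n$, $l$ and $d$. The model has also been treated with energy bounds \cite{Hall}, an expansion at large angular momentum \cite{Mustafa}, power series for the eigenfunctions \cite{Li} and numerical methods \cite{GZ}. To our knowledge the behavior of \eqref{series} at high order has not been determined. Nor has it been shown that the series fixes the energy when $g$ is not small. There is reason for doubt, since the expansion of the square root diverges for $p>mc$ and every eigenfunction extends into that region.

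For the quartic oscillator such questions have classical answers. Bender and Wu \cite{BW} found the large-order formula, which was proved by Harrell and Simon \cite{HS}. Graffi, Grecchi and Simon \cite{GGS} proved Borel summability. Loeffel and Martin \cite{LM} excluded level crossings in the cut $g$ plane by counting complex zeros of eigenfunctions. This leads to a Stieltjes representation and to the convergence of Pad\'e approximants \cite{LMSW} (see \cite{GM} for the cubic oscillator). Borel summability has also been established for a rational potential \cite{Auberson}, and path-integral criteria for it are given in \cite{Serone}. We borrow the dispersion relation and the counting of zeros from this literature. The branch points of the square root, however, change both the mechanism of the divergence and the domain of analyticity.

In this paper we prove the following for all $n$, $l$ and $d$.
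\begin{enumerate}
\item As $k\to\infty$, $\ve_k\sim(-1)^kZ\,\Gamma(k+\nu-\frac12)A^{-(k+\nu-1/2)}$, where $A=8(\sqrt2-1)/3$ and $Z>0$ is given in closed form in \eqref{const}.
\item The error made by keeping $K$ terms is asymptotic, as $K\to\infty$, to the first omitted term divided by $1+Kg/A$. This holds uniformly for $g>0$ in bounded intervals.
\item $E(g)$ is analytic, and is a simple eigenvalue of the radial operator, in the whole sector $|\arg g|<3\pi/4$. It equals the Borel sum of \eqref{series} for every $g>0$.
\end{enumerate}
We also prove that analyticity fails in any larger sector once $d+2l$ is large enough.

Section 2 sets up the radial problem for complex $g$. Section 3 gives the recurrence for $\ve_k$ and the formulas for $\ve_3$ and $\ve_4$. Section 4 establishes the sector of analyticity and its optimality. Section 5 contains the large-order formula, the truncation error and the Borel sum. The conclusion lists what remains open. Intermediate algebra and the estimates on the eigenfunctions are in three appendices.

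\section{The $d$-dimensional Salpeter oscillator in momentum space}

\subsection{Radial equation at complex coupling}

As in \cite{Znojil,Li}, we work in momentum space, where \eqref{H} is a differential operator. Put $\mathbf p=\sqrt{m\hbar\omega}\,\mathbf q$, and write the wave function as a homogeneous harmonic polynomial of degree $l$ times $f(q)$, with $q=|\mathbf q|$. For $d=1$, $l=0,1$ labels the parity. Then $H/\hbar\omega$ acts on $f$ as
\begin{equation}\label{h}
h(g)=-\frac12\Big(\frac{d^2}{dq^2}+\frac{D-1}{q}\frac d{dq}\Big)+V(q),\qquad D=d+2l,
\end{equation}
where
\begin{equation}
V=\frac{S-1}{g}=\frac{q^2}{1+S},\qquad S=\sqrt{1+gq^2}.
\end{equation}
This is $-\frac12\Delta+V$ on radial functions in $\mathbb R^D$, with $\|f\|^2=\int_0^\infty|f|^2q^{D-1}dq$. For $g\ge0$ we denote its eigenvalues by $E_0(g)<E_1(g)<\cdots$, and we drop the index $n$ when it is fixed. At $g=0$, $E_n=\nu=2n+D/2$ and the normalized eigenfunction is
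\begin{equation}\label{f0}
f_0(q)=\sqrt{\frac{2\,n!}{\Gamma(n+D/2)}}\;L_n^{(D/2-1)}(q^2)\,e^{-q^2/2}.
\end{equation}
In terms of $u=q^{(D-1)/2}f$ the eigenvalue equation is
\begin{equation}\label{u}
u''=Qu,\qquad Q=2(V-E)+\frac\kappa{q^2},\qquad\kappa=\frac{(D-1)(D-3)}4 .
\end{equation}

Now let $\theta=\arg g$ satisfy $|\theta|<\pi$, and take the principal square root. For $q>0$ we have $|\arg V|\le|\theta|/2$, and $|V|$ grows linearly at infinity. The quadratic form of $h(g)$ is therefore closed and sectorial on the fixed domain $\{f\in H^1:q^{1/2}f\in L^2\}$. Thus $h(g)$ is a holomorphic family of type (B) with compact resolvent \cite[Ch.~VII, \S4]{Kato}, and all its eigenvalues have $\re E>0$.

Each eigenfunction is a multiple of the regular solution $F(q;g,E)$, defined by
\begin{equation}\label{Volterra}
F(q)=1+2\int_0^qx^{1-D}\int_0^xs^{D-1}\big(V(s)-E\big)F(s)\,ds\,dx .
\end{equation}
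Iteration shows that $F$ depends continuously on $V$ and $E$, locally uniformly in $q$. It is holomorphic in the $q$ plane cut along the two half-lines $gq^2\le-1$.

\subsection{The levels near $g=0$}\label{near}

We need to know that each level survives for small complex $g$, uniformly up to the negative axis. Below, $C$ denotes constants that may depend on $n$ and $D$.

Since $\re S\ge0$, we have
\[
|V|\le q^2,\qquad \re V\ge\frac{q^2}{|1+S|^2},\qquad |1+S|^2\ge|1-S^2|=|g|q^2 .
\]
Together with the identity $V-q^2/2=-gV^2/2$, these give
\begin{equation}\label{diff}
|V-q^2/2|\le\tfrac12|g|^{1/2}q^2(\re V)^{1/2}.
\end{equation}
Let $G_g=(h(g)+1)^{-1}$. The domain of $h(0)$ is $\{f\in H^2:q^2f\in L^2\}$, which lies in the domain of $h(g)$. Hence $q^2G_0$ is bounded and $G_g-G_0=-G_g(V-q^2/2)G_0$. The real part of the quadratic form shows that $\|(\re V)^{1/2}G_g^*\|\le1$. By \eqref{diff},
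\[
\|G_g-G_0\|\le C|g|^{1/2}\qquad\text{uniformly for }|\theta|<\pi .
\]
So there is a $\delta>0$ such that, in the cut disk $0<|g|<2\delta$, $|\theta|<\pi$, exactly one eigenvalue $E(g)$ lies within distance $1$ of $\nu$. It is simple and holomorphic, and it equals $E_n(g)$ for $g>0$. Its Riesz projection $\Pi_g$ satisfies
\begin{equation}\label{proj}
\|\Pi_g-\Pi_0\|\le C|g|^{1/2}.
\end{equation}

The Taylor series of the potential is
\begin{equation}
V\sim\sum_{i\ge0}v_ig^iq^{2i+2},\qquad v_i=\binom{1/2}{i+1}=\frac12,\,-\frac18,\,\frac1{16},\,-\frac5{128},\,\frac7{256},\dots
\end{equation}
Rayleigh--Schr\"odinger theory produces the coefficients $\ve_k$ and a formal eigenfunction $\sum g^kf_k$, in which each $f_k$ is a polynomial in $q^2$ times $e^{-q^2/2}$. The function $(1+\sqrt{1+t})^{-1}$ is analytic at $t=0$ and bounded in its cut plane. The remainder of $V$ after $K$ terms is therefore at most $C_K|g|^Kq^{2K+2}$, and
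\[
\Big\|\Big(h(g)-\sum_{k<K}\ve_kg^k\Big)\sum_{k<K}g^kf_k\Big\|=O(|g|^K).
\]
Applying $\Pi_g$ and using \eqref{proj}, we obtain for each fixed $K$
\begin{equation}\label{asym}
E(g)=\sum_{k<K}\ve_kg^k+O(|g|^K)\qquad\text{uniformly for }|\theta|<\pi .
\end{equation}

\section{Relativistic correction of arbitrary order: general formula}

\subsection{Recurrence relation}

In \cite{EL} the first correction is computed from a Kramers--Pasternak relation. Its extension to all orders is an application of the hypervirial method of Swenson and Danforth \cite{SD} and Killingbeck \cite{Kill}.

For any smooth $\chi$, equation \eqref{u} implies
\[
\big[\chi(u^2)''-\chi'(u^2)'+\chi''u^2-4Q\chi u^2\big]'=(\chi'''-4Q\chi'-2Q'\chi)\,u^2 .
\]
Take $\chi=q^{2j+1}$ with $j\ge0$, insert the formal eigenfunction, and integrate order by order in $g$. Near $q=0$ the bracket is $2j(2j+2-D)f(0)^2q^{2j+D-2}+O(q^{2j+D})$, so there is no boundary term. With $M_j=\langle q^{2j}\rangle$ the result is
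\[
\sum_{i\ge0}(2j+i+2)v_ig^iM_{j+i+1}=(2j+1)EM_j+j(j^2-1+a)M_{j-1},\qquad a\equiv\frac{D(4-D)}4 .
\]
Write $M_j=\sum_kM_j^{(k)}g^k$ and add the Hellmann--Feynman relation $dE/dg=\langle\partial V/\partial g\rangle$. This yields
\begin{equation}\label{rec}
\boxed{\begin{aligned}
(j+1)M_{j+1}^{(k)}&=(2j+1)\sum_{i=0}^k\ve_iM_j^{(k-i)}+j(j^2-1+a)M_{j-1}^{(k)}\\
&\quad-\sum_{i=1}^k(2j+i+2)\,v_iM_{j+i+1}^{(k-i)},\\
k\,\ve_k&=\sum_{i=1}^ki\,v_iM_{i+1}^{(k-i)} .
\end{aligned}}
\end{equation}
The initial values are $\ve_0=\nu$ and $M_0^{(k)}=\delta_{k0}$. The second relation gives $\ve_k$ from lower orders, and the first then gives all the $M_j^{(k)}$. Every $\ve_k$ is thus a polynomial in $\nu$ and $a$ with rational coefficients.

\subsection{Third and fourth-order corrections}

The first two steps give
\[
\ve_1=-\frac{3\nu^2+a}{16},\qquad\ve_2=\frac{23\nu^3+(22+15a)\nu}{256},
\]
which are the general formulas of \cite{EL} in the present variables. The next two steps (appendix A) give
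\begin{equation}\label{e34}
\boxed{\begin{aligned}
\ve_3&=-\frac{455\nu^4+(1876+450a)\nu^2+504a+59a^2}{2^{13}},\\
\ve_4&=\frac{10191\nu^5+(119540+13650a)\nu^3+(73336+65568a+3843a^2)\nu}{2^{18}} .
\end{aligned}}
\end{equation}
For the ground state, $(\ve_3,\ve_4)$ equals $(-\frac{993}{8192},\frac{157755}{524288})$ for $d=1$, $(-\frac{209}{512},\frac{17883}{16384})$ for $d=2$ and $(-\frac{7695}{8192},\frac{1404795}{524288})$ for $d=3$. In appendix A the $d=2$ values are recovered by a second method.

\section{Energy levels at complex coupling}

Following the strategy of \cite{LM}, we label each complex eigenvalue by the number of zeros of its eigenfunction in a suitable region. For $|\theta|<3\pi/4$ the fixed sector
\[
\Sigma=\{q:|\arg q|\le\pi/8\}\cup\{0\}
\]
serves this purpose. It avoids the cuts of $V$, because $|\arg(gq^2)|\le|\theta|+\pi/4<\pi$ there.

\subsection{Zeros of the eigenfunctions}\label{zeros}

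Let $|\theta|<3\pi/4$ and let $E$ be any eigenvalue of $h(g)$. In appendix B we show that $F$ and $F'$ decay exponentially along every ray in $\Sigma$, and that $F$ has no zeros in $\Sigma\cap\{\re q\ge q_0\}$. One $q_0$ works for all eigenpairs $(g,E)$ in a compact set.

Let $I_\theta$ be the closed interval with endpoints $0$ and $\theta/6$. It is contained in $(-\pi/8,\pi/8)$. Fix $\beta\in[-\pi/8,\pi/8]$ outside $I_\theta$ and put $\phi(\rho)=F(\rho e^{i\beta})$. Then
\[
(\rho^{D-1}\phi')'=\rho^{D-1}W\phi,\qquad W=2e^{2i\beta}\big(V(\rho e^{i\beta})-E\big),\qquad W'=\frac{2\rho\,e^{4i\beta}}S .
\]
Since $\arg S$ lies between $0$ and $\beta+\theta/2$, the argument of $W'$ lies between $4\beta$ and $3(\beta-\theta/6)$. If $\beta$ is above $I_\theta$, both numbers are in $(0,\pi)$, so $\im W$ is strictly increasing.

The current $\mathcal J=\rho^{D-1}\im(\bar\phi\phi')$ vanishes at $0$ and at $\infty$, and $\mathcal J'=\rho^{D-1}|\phi|^2\im W$. Hence $\im W$ changes sign exactly once, from negative to positive, and $\mathcal J<0$ for all $\rho>0$. In particular $\phi$ has no zeros, and $\im W(0)<0$, that is, $\im(e^{2i\beta}E)>0$. If $\beta$ is below $I_\theta$, the same argument applies with the signs reversed.

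All zeros of $F$ in $\Sigma$ therefore have $\arg q\in I_\theta$. The inequalities for $\im(e^{2i\beta}E)$ on the two sides of $I_\theta$ give in addition
\begin{equation}\label{argE}
-\tfrac12\arg E\in I_\theta .
\end{equation}
Let $N(g,E)$ be the number of zeros of $F$ in $\Sigma$. They lie in the triangle $\Sigma\cap\{\re q\le q_0\}$, and none is on its boundary. By Rouch\'e's theorem, $N$ is locally constant on the set of eigenpairs.

\subsection{Absence of level crossings}

We first show that eigenvalues with a given value of $N$ cannot escape to infinity. Suppose that $(g_j,\lambda_j)$ are eigenpairs with $|\lambda_j|\to\infty$ and $g_j\to g_*\ne0$, where $|\arg g_*|<3\pi/4$. By \eqref{argE} we may assume that $-\frac12\arg\lambda_j\to\beta_*$ with $|\beta_*|<\pi/8$. Rescaling \eqref{Volterra} shows that, locally uniformly for $z\in\mathbb C$,
\[
F\big(z/\sqrt{2|\lambda_j|}\,;g_j,\lambda_j\big)\longrightarrow\Gamma(D/2)\,(\zeta/2)^{1-D/2}J_{D/2-1}(\zeta),\qquad\zeta=e^{-i\beta_*}z .
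\]
The limit has infinitely many zeros on the ray $\arg z=\beta_*$, which is interior to $\Sigma$. By Hurwitz's theorem, $N(g_j,\lambda_j)\to\infty$.

Now fix $n$ and a point $g_*$ of the sector. For $g$ near $g_*$, all eigenvalues with $N=n$ lie in one disk, whose boundary can be chosen to avoid the spectrum of $h(g_*)$. The eigenvalues of $h(g)$ in this disk form clusters around those of $h(g_*)$, and each cluster keeps its total algebraic multiplicity \cite[Ch.~VII, \S1.3]{Kato}. By section \ref{zeros}, each cluster also keeps its value of $N$. The total multiplicity of the eigenvalues with $N=n$ is thus locally constant in $g$, and hence constant in the sector.

For $g>0$ we have $I_\theta=\{0\}$, so $N$ counts the nodes on the positive axis. By Sturm's oscillation theorem the total multiplicity is $1$, and the eigenvalue is $E_n(g)$. A simple eigenvalue of a holomorphic family is holomorphic. We have proved:
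\begin{equation}\label{sector}
\boxed{\begin{gathered}
\text{For }|\arg g|<3\pi/4\text{ the spectrum of }h(g)\text{ consists exactly of the}\\
\text{continuations of }E_0,E_1,\dots\text{ These are holomorphic, distinct and simple.}
\end{gathered}}
\end{equation}

\subsection{The angle $3\pi/4$ is optimal}

Fix $n$ and $z>0$, put $g=2z/D$ and let $D\to\infty$. In the variable $y=\sqrt g\,q$, the operator $g\,h(g)$ acts on $u$ as
\[
-\frac{g^2}2\frac{d^2}{dy^2}+\frac{g^2\kappa}{2y^2}+\sqrt{1+y^2}-1,
\]
where $g\to0$ and $g^2\kappa\to z^2$. Dropping the kinetic term gives a lower bound on its eigenvalues. The min-max principle, with $n+1$ fixed trial functions supported near the minimum of the potential, gives an upper bound. Together they show that
\[
g\,E_n(g)\longrightarrow\Phi(z)=\min_{t>0}\Big[\frac{z^2}{2t}+\sqrt{1+t}-1\Big].
\]
The minimum is at $z=t(1+t)^{-1/4}$. Hence $w=\Phi'(z)=z/t=(1+t)^{-1/4}$ satisfies
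\begin{equation}\label{w}
z=w^{-3}-w,\qquad\text{that is,}\qquad w^4+zw^3=1,\qquad w(0)=1 .
\end{equation}

Suppose that, for some $\theta_0\in(3\pi/4,\pi]$ and infinitely many $D$, $E_n$ continues holomorphically to $|\arg g|<\theta_0$. By the analytic Fredholm alternative \cite[Theorem VII.1.10]{Kato} the continuation remains an eigenvalue, so its real part is positive. The functions $(2/D)E_n(2z/D)$ then form a normal family. They converge to $\Phi(z)/z$ for $z>0$, so $\Phi$ and $w$ continue to $|\arg z|<\theta_0$.

On the ray $z=se^{3\pi i/4}$ put $w=e^{-i\pi/4}\xi$. Then $\xi^4-s\xi^3+1=0$, with $\xi=e^{i\pi/4}$ at $s=0$. For real $s$ this equation has no root on the imaginary axis, so $\re\xi>0$ along the whole ray. At $s=4\cdot3^{-3/4}$, with $\xi=3^{1/4}x$, it becomes
\[
(x-1)^2(3x^2+2x+1)=0 .
\]
The quadratic factor has its roots in the left half-plane. Thus $x=1$ and $w^4=-3$. But differentiation of \eqref{w} gives $1=-(3w^{-4}+1)w'$, and the right side vanishes at this point. This contradiction proves:
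\begin{equation}\label{sharp}
\boxed{\begin{gathered}
\text{For each }n\text{ and each }\theta_0>3\pi/4,\text{ if }d+2l\text{ is large enough, then}\\
E_n\text{ has no holomorphic continuation to }|\arg g|<\theta_0 .
\end{gathered}}
\end{equation}
In each dimension $d\ge2$, the sector in \eqref{sector} is therefore the largest one common to all levels. A Stieltjes function is holomorphic for $|\arg g|<\pi$. So for large $d+2l$ the representation that underlies the Pad\'e theory of \cite{LMSW} does not exist here, even though $V(q)$ is a Stieltjes function of $g$ for every $q$.

\section{Relativistic corrections at large order: general formula}

Throughout this section $n$ and $D$ are fixed.

\subsection{Dispersion relation}

Let $\Lambda>\delta$ be arbitrary. By section \ref{near} and \eqref{sector}, $E$ is bounded and holomorphic on
\[
\{0<|z|<\delta,\ |\arg z|<\pi\}\cup\{|z|<\Lambda,\ \re z>0\},
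\]
and $E(\bar z)=\overline{E(z)}$. Let $\mathcal C$ be the positively oriented boundary of this set, with the two edges of the cut omitted. On $\mathcal C$ we have $|z|\ge\delta$ and $\re(1/z)\le1/\Lambda$.

By Fatou's theorem $E(-\gamma+i0)$ exists for almost every $\gamma\in(0,\delta)$. Put $\sigma(\gamma)=-\pi^{-1}\im E(-\gamma+i0)$. This is non-negative, because $\im V\le0$ when $\im g>0$. For $0<g<\Lambda$, Cauchy's formula and bounded convergence give
\begin{equation}\label{disp}
E(g)=\frac1{2\pi i}\int_{\mathcal C}\frac{E(z)\,dz}{z-g}+\int_0^\delta\frac{\sigma(\gamma)\,d\gamma}{\gamma+g}.
\end{equation}

For the quartic oscillator, $\sigma$ is a rate of tunneling through a barrier. Here there is no outer turning point. At $g=-\gamma+i0$ the potential is real and increasing up to the branch point $q=\gamma^{-1/2}$, and it is absorbing beyond it. Thus $\sigma$ measures the absorption of the tail of the wave function. In appendix C we prove that
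\begin{equation}\label{sigma}
\sigma(\gamma)=Z\,\gamma^{1/2-\nu}e^{-A/\gamma}\,\big(1+o(1)\big)\qquad(\gamma\to0),
\end{equation}
where
\begin{equation}\label{const}
A=\frac{8(\sqrt2-1)}3,\qquad Z=\frac{B^\nu}{2^{9/4}\sqrt\pi\;n!\,\Gamma(n+D/2)},\qquad B=16(\sqrt2-1)^2e^{2\sqrt2-4}.
\end{equation}

\subsection{Large-order formula}

By \eqref{sigma}, all the moments $\sigma_k=\int_0^\delta\sigma(\gamma)\gamma^{-k-1}d\gamma$ are finite. Expand the two denominators in \eqref{disp} as finite geometric sums and compare with \eqref{asym}. This gives
\begin{align}
\ve_k&=\frac1{2\pi i}\int_{\mathcal C}\frac{E(z)\,dz}{z^{k+1}}+(-1)^k\sigma_k,\label{ek}\\
E(g)-\sum_{k<K}\ve_kg^k&=\frac{g^K}{2\pi i}\int_{\mathcal C}\frac{E(z)\,dz}{z^K(z-g)}+(-g)^K\int_0^\delta\frac{\sigma(\gamma)\,d\gamma}{\gamma^K(\gamma+g)}.\label{rem}
\end{align}
The contour integral in \eqref{ek} is $O(\delta^{-k})$. For any fixed $\gamma_0>0$, the part of $\sigma_k$ from $\gamma>\gamma_0$ is $O(\gamma_0^{-k})$. Both are negligible compared with
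\[
\int_0^\infty\gamma^{-k-\nu-1/2}e^{-A/\gamma}d\gamma=\frac{\Gamma(k+\nu-\frac12)}{A^{k+\nu-1/2}} .
\]
Since $\gamma_0$ can be arbitrarily small, \eqref{sigma} yields
\begin{equation}\label{large}
\boxed{\ve_k=(-1)^k\,\frac{\big[16(\sqrt2-1)^2e^{2\sqrt2-4}\big]^\nu}{2^{9/4}\sqrt\pi\;n!\,\Gamma(n+l+\frac d2)}\;\frac{\Gamma(k+\nu-\frac12)}{A^{k+\nu-1/2}}\,\big(1+o(1)\big)}
\end{equation}
as $k\to\infty$. The series \eqref{series} therefore diverges for every level and every $g\ne0$, and its signs eventually alternate. For the ground states in $d=1$, $2$ and $3$, $(-1)^k\ve_k$ is asymptotic to
\[
\frac{B^{1/2}}{2^{9/4}\pi}\frac{(k-1)!}{A^k},\qquad
\frac{B}{2^{9/4}\sqrt\pi}\frac{\Gamma(k+\frac12)}{A^{k+1/2}},\qquad
\frac{B^{3/2}}{2^{5/4}\pi}\frac{k!}{A^{k+1}},
\]
respectively.

\subsection{Truncation error}

Fix $g_1>0$ and take $\Lambda>g_1$. For $0<g\le g_1$ the first term in \eqref{rem} is $O(g^K\delta^{-K})$. The second term is
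\[
(-g)^K\sigma_K\Big\langle\frac X{X+y}\Big\rangle,\qquad X=\frac{K\gamma}A,\quad y=\frac{Kg}A,
\]
where the average is taken with the probability measure $\sigma(\gamma)\gamma^{-K-1}d\gamma/\sigma_K$. The asymptotic form of $\sigma_k$ gives
\[
\langle X\rangle=\frac{K\sigma_{K-1}}{A\sigma_K}\to1,\qquad\langle X^2\rangle=\frac{K^2\sigma_{K-2}}{A^2\sigma_K}\to1,
\]
so $\langle|X-1|\rangle\to0$. Moreover $|(1+y)X/(X+y)-1|\le|X-1|$ for all $y>0$. Hence, as $K\to\infty$,
\begin{equation}\label{error}
\boxed{E(g)-\sum_{k<K}\ve_kg^k=\frac{\ve_Kg^K}{1+Kg/A}\,\big(1+o(1)\big)\quad\text{uniformly for }0<g\le g_1 .}
\end{equation}
From some order on, the partial sums are therefore alternately upper and lower bounds on the exact level throughout $(0,g_1]$. If $g\to0$ and the series is stopped near its least term, $K=A/g+O(1)$, the error is asymptotically half of that term. By Stirling's formula,
\begin{equation}
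\Big|E(g)-\sum_{k<K}\ve_kg^k\Big|\sim Z\sqrt{\frac\pi{2A}}\;g^{1-\nu}e^{-A/g}.
\end{equation}

\subsection{Summation at arbitrary coupling}

By \eqref{large}, the Borel transform $\mathcal B(t)=\sum_k\ve_kt^k/k!$ has radius of convergence $A$. For $|t|<A$, \eqref{ek} gives
\[
\mathcal B(t)=\frac1{2\pi i}\int_{\mathcal C}E(z)\,e^{t/z}\frac{dz}z+\int_0^\delta\sigma(\gamma)\,e^{-t/\gamma}\frac{d\gamma}\gamma .
\]
By \eqref{sigma}, the right side continues $\mathcal B$ to the half-plane $\re t>-A$. For $t\ge0$ we have $|e^{t/z}|\le e^{t/\Lambda}$ on $\mathcal C$. If $0<g<\Lambda$, we may therefore put $t=gs$, multiply by $e^{-s}$ and integrate over $s>0$ under the integral signs. The result is the right side of \eqref{disp}. By \eqref{sector}, $\Lambda$ can be as large as we wish, so
\begin{equation}\label{Borel}
\boxed{E(g)=\int_0^\infty e^{-s}\,\mathcal B(gs)\,ds\qquad\text{for every }g>0 .}
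\end{equation}

\section{Conclusion}

The two corrections found in \cite{EL} are the beginning of a divergent series, generated by \eqref{rec}. Its growth is given by \eqref{large} and its truncation error by \eqref{error}. Despite the divergence, \eqref{Borel} shows that the corrections determine every level exactly, even for $\hbar\omega\gg mc^2$. This rests on the absence of level crossings for $|\arg g|<3\pi/4$, and by \eqref{sharp} that angle is optimal.

Two questions remain. The limits in section 5 are taken at fixed $n$ and $d+2l$, and we have not estimated the order at which they become accurate. Also, \eqref{sharp} concerns large $d+2l$. It does not decide whether the ground states in one, two or three dimensions are analytic in the whole cut plane.

\appendix
\numberwithin{equation}{section}

\section{Moments needed at third and fourth order}

We list the successive results of \eqref{rec}. At order zero, $M_1^{(0)}=\nu$ and
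\begin{align*}
2M_2^{(0)}&=3\nu^2+a,\\
2M_3^{(0)}&=5\nu^3+(4+3a)\nu,\\
8M_4^{(0)}&=35\nu^4+(100+30a)\nu^2+24a+3a^2,\\
8M_5^{(0)}&=63\nu^5+(420+70a)\nu^3+(192+200a+15a^2)\nu .
\end{align*}
At order one,
\begin{align*}
8M_1^{(1)}&=3\nu^2+a,\\
16M_2^{(1)}&=17\nu^3+(10+9a)\nu,\\
64M_3^{(1)}&=165\nu^4+(348+126a)\nu^2+72a+9a^2,\\
64M_4^{(1)}&=378\nu^5+(1920+380a)\nu^3+(672+808a+66a^2)\nu .
\end{align*}
At orders two and three,
\begin{align*}
-256M_1^{(2)}&=35\nu^3+(46+27a)\nu,\\
-1024M_2^{(2)}&=195\nu^4+(804+234a)\nu^2+216a+39a^2,\\
-1024M_3^{(2)}&=15\nu^5+(1600+270a)\nu^3+(1328+1188a+159a^2)\nu,\\
8192M_1^{(3)}&=680\nu^4+(4576+816a)\nu^2+1344a+136a^2,\\
8192M_2^{(3)}&=777\nu^5+(13580+1310a)\nu^3+(7432+7168a+405a^2)\nu .
\end{align*}
The second relation in \eqref{rec} then gives \eqref{e34}.

For $n=0$ there is an independent check. As a function of $t=gq^2$, $\varphi=-f'/(qf)$ obeys
\[
\varphi^2=\frac2{1+\sqrt{1+t}}+g\Big[2\frac{d\varphi}{dt}+D\,\frac{\varphi(t)-\varphi(0)}t\Big],\qquad E=\frac D2\varphi(0).
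\]
Take $D=2$, $\tau=-t/8$ and $\varphi=\sum_k(-g/16)^k\varphi_k$. Then
\begin{gather*}
\varphi_0=1+\tau+\tfrac72\tau^2+\tfrac{33}2\tau^3+\tfrac{715}8\tau^4+\cdots,\qquad
\varphi_1=4+17\tau+101\tau^2+\tfrac{2669}4\tau^3+\cdots,\\
\varphi_2=60+478\tau+\tfrac{8203}2\tau^2+\cdots,\qquad\varphi_3=1672+20005\tau+\cdots,\qquad\varphi_4=71532+\cdots.
\end{gather*}
Thus $\ve_3=-1672/16^3$ and $\ve_4=71532/16^4$, in agreement with \eqref{e34} at $\nu=a=1$.

\section{The decaying solution of the radial equation}

We use a Riccati form of the Liouville--Green approximation. It involves only one derivative of the potential, which will allow us to pass through the branch point.

Let $P=\sqrt{2V}$ and $T=P'-2E+\kappa/q^2$. The function
\begin{equation}\label{LG}
u=\exp\Big(-\int^q(P+\eta)\Big)
\end{equation}
solves \eqref{u} if
\begin{equation}\label{Ric}
\eta'=2P\eta+\eta^2-T .
\end{equation}
This in turn holds if $\eta=\mathcal K(T-\eta^2)$, where
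\[
(\mathcal K\psi)(q)=\int_0^\infty\exp\Big(-2\int_q^{q+x}P\Big)\,\psi(q+x)\,dx .
\]
Let $\Omega$ be either $[q_0,\infty)$ or $\Sigma\cap\{\re q\ge q_0\}$. Suppose that, for some $b>0$,
\begin{equation}\label{hyp}
|\mathcal KT|\le b\quad\text{and}\quad\re P\ge4b\qquad\text{on }\Omega .
\end{equation}
Then $\mathcal K$ has norm at most $1/(8b)$ on bounded functions. The map $\eta\mapsto\mathcal K(T-\eta^2)$ sends the set of continuous functions with $|\eta|\le2b$ into itself, with Lipschitz constant $1/2$, so it has a fixed point. In the sector case the fixed point is holomorphic in the interior, as a uniform limit of holomorphic iterates. Since $\re(P+\eta)\ge2b$, the solution \eqref{LG} decays exponentially along the real axis.

In both of our applications $\re Q\ge0$ on some half-line $[q_*,\infty)$. There $|u|^2$ is convex for every solution, so a nonzero solution that vanishes at $q_*$ is not square integrable. The solutions that are square integrable at infinity thus form a one-dimensional space, spanned by \eqref{LG}.

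Now let $(g,E)$ range over a compact set with $g\ne0$ and $|\theta|<3\pi/4$. For large $q=\rho e^{i\beta}\in\Sigma$, uniformly,
\[
P=\sqrt2\,g^{-1/4}q^{1/2}\big(1+O(1/\rho)\big),\qquad T=O(1).
\]
As $|\beta/2-\theta/4|<\pi/4$, condition \eqref{hyp} holds with $b=1$ for a large enough $q_0$. If $E$ is an eigenvalue, $q^{(D-1)/2}F$ is a nonzero multiple of \eqref{LG} on $[q_0,\infty)$, and by analytic continuation on all of $\Omega$. It therefore has no zeros in $\Omega$. Finally $|3\beta/2-\theta/4|<3\pi/8$, so $\re\big(e^{i\beta}(P+\eta)\big)\to+\infty$ as $\rho\to\infty$. Hence $F$ and $F'$ decay exponentially along each ray of $\Sigma$, as used in section \ref{zeros}.

\section{Imaginary part of the energy at negative coupling}

We prove \eqref{sigma}. Let $\gamma\to0$ through values for which $E=E(-\gamma+i0)$ exists, and put $R=\gamma^{-1/2}$. By \eqref{asym}, $E=\nu+O(R^{-2})$.

\paragraph{The eigenfunction on the cut.}
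Off the cut, $\Pi_gf_0=\alpha_gF(\cdot\,;g,E(g))$. The constants $\alpha_g$ are bounded, because $\|\Pi_gf_0\|$ is bounded and $F$ is uniformly close to $1$ near $q=0$. Let $g\to-\gamma+i0$ along a sequence on which $\alpha_g$ converges. By \eqref{Volterra}, \eqref{proj} and Fatou's lemma, we obtain a solution $f=\alpha F(\cdot\,;-\gamma+i0,E)$ with $\|f-f_0\|\le C/R$.

As $R\to\infty$, $F$ tends locally uniformly to $f_0/f_0(0)$, and hence $\alpha\to f_0(0)$. Thus $u=q^{(D-1)/2}f$ tends to $u_0=q^{(D-1)/2}f_0$ both pointwise and in $L^2(0,\infty)$.

\paragraph{Bounds that are uniform in $R$.}
For $q\le R$, $P$ is real and $q\le P\le\sqrt2\,q$. For $q\ge R$,
\begin{equation}\label{Pout}
P^2=2R^2\Big(1-i\sqrt{q^2/R^2-1}\Big),\qquad|P|^2=2Rq,\qquad\re P\ge\sqrt2R .
\end{equation}
In both ranges $P'=q/(SP)$ satisfies $|P'|\le|1-q/R|^{-1/2}$. Put $\mu=\min(q,R)$, so that $\re P\ge\mu$ on $[q,\infty)$. For all real $y_0$ we have $\int_0^\infty e^{-2y}|y-y_0|^{-1/2}dy\le C(1+|y_0|)^{-1/2}$. After the substitution $y=\mu x$ this gives
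\[
|\mathcal KP'(q)|\le C\,(R/\mu)^{1/2}\big(1+\mu|R-q|\big)^{-1/2}.
\]
The right side is bounded for $q\ge R/2$, and is at most $Cq^{-1}(1-q/R)^{-1/2}$ for $q<R$. Hence $|\mathcal KT|\le b$ on $[1,\infty)$, with $b\ge1$ independent of $R$. Condition \eqref{hyp} then holds with $q_0=4b$ whenever $R\ge q_0$. By appendix B, $u$ is a multiple of \eqref{LG} with $|\eta|\le2b$.

Inserting this bound in $\eta=\mathcal K(T-\eta^2)$ gives $|\eta|\le Cq^{-1}(1-q/R)^{-1/2}$ for $q_0\le q<R$. The geometric mean of the two bounds is
\begin{equation}\label{eta}
|\eta|\le Cq^{-1/2}(1-q/R)^{-1/4}\qquad(q_0\le q<R).
\end{equation}

\paragraph{The value at the branch point.}
Fix $q_1\ge q_0$ and let $R\ge2q_1$. Divide \eqref{Ric} by $2P$ and integrate the term $\eta'/2P$ by parts:
\[
\int_{q_1}^R\eta\,dq=\frac12\ln\frac{P(R)}{P(q_1)}-E\int_{q_1}^R\frac{dq}P+\Big[\frac\eta{2P}\Big]_{q_1}^R+\int_{q_1}^R\Big(\frac\kappa{2q^2P}-\frac{\eta^2}{2P}+\frac{\eta P'}{2P^2}\Big)dq .
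\]
By \eqref{eta} the last integrand is at most $Cq^{-2}(1-q/R)^{-3/4}$ in modulus. The last two terms are therefore $O(1/q_1)$, uniformly in $R$, and
\begin{equation}\label{ratio}
\frac{|u(R)|^2}{|u(q_1)|^2}=\frac{P(q_1)}{P(R)}\exp\Big(-2\int_{q_1}^RP\,dq+2\re E\int_{q_1}^R\frac{dq}P+O(1/q_1)\Big).
\end{equation}
With $q=R\sin\vartheta$ we have $P=2R\sin(\vartheta/2)$. As $R\to\infty$ at fixed $q_1$,
\begin{align*}
2\int_{q_1}^RP\,dq&=4R^2\int_0^{\pi/2}\sin\frac\vartheta2\cos\vartheta\,d\vartheta-q_1^2+o(1)=AR^2-q_1^2+o(1),\\
2\int_{q_1}^R\frac{dq}P&=2\Big[\ln\tan\frac\vartheta4+2\cos\frac\vartheta2\Big]_{\arcsin(q_1/R)}^{\pi/2}=\ln\frac{BR^2}{q_1^2}+o(1),
\end{align*}
with $A$ and $B$ as in \eqref{const}. Also $P(R)=\sqrt2R$, $P(q_1)\to q_1$ and $(E-\nu)\ln R\to0$. From \eqref{f0},
\[
u_0(q_1)^2\,q_1^{1-2\nu}e^{q_1^2}\longrightarrow\frac2{n!\,\Gamma(n+D/2)}\qquad(q_1\to\infty).
\]
Letting first $R\to\infty$ and then $q_1\to\infty$ in \eqref{ratio}, we find
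\begin{equation}\label{uR}
|u(R)|^2=\frac{\sqrt2\,B^\nu}{n!\,\Gamma(n+D/2)}\,R^{2\nu-1}e^{-AR^2}\big(1+o(1)\big).
\end{equation}

\paragraph{Absorption beyond the branch point.}
By \eqref{u}, $(\im\bar uu')'=2\im(V-E)\,|u|^2$, and $\im\bar uu'$ vanishes at $0$ and at $\infty$. Therefore
\[
-\im E\int_0^\infty|u|^2dq=R^2\int_R^\infty\sqrt{q^2/R^2-1}\;|u|^2dq=\int_0^\infty\sqrt{2x+x^2/R^2}\;|u(R+x/R)|^2dx .
\]
By \eqref{LG}, \eqref{Pout} and $|\eta|\le2b$, the ratio $|u(R+x/R)/u(R)|^2$ tends to $e^{-2\sqrt2x}$, and it is at most $e^{-2x}$ for large $R$. Since $\int_0^\infty|u|^2dq\to1$, dominated convergence gives
\[
\frac{-\im E}{|u(R)|^2}\longrightarrow\int_0^\infty\sqrt{2x}\,e^{-2\sqrt2x}dx=2^{-11/4}\sqrt\pi .
\]
Combining this with \eqref{uR} and $\sigma=-\im E/\pi$ yields \eqref{sigma}.

\end{document}
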